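\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\dS}{\operatorname{dS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\model}{\mathrm{mod}}
\newcommand{\fid}{\mathrm{fid}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Singular self-duality solutions and real twistor sections via the maximum principle}
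\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of existence results of Heller, Schiemanowski and Weiss for solutions of Hitchin's equations that are singular along closed curves. We obtain real holomorphic sections of the Deligne--Hitchin moduli space, of arbitrarily large energy and different from twistor lines, from one scalar equation and an explicit gauge transformation. We obtain their glued solutions from the Dirichlet problem and the maximum principle, without inverting the linearized operator. The associated harmonic maps extend H\"older continuously to the singular curves from either side. An example shows that the two extensions need not agree, so one clause of the original gluing theorem has to be dropped.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A solution of Hitchin's self-duality equations on a compact Riemann surface $M$ determines an equivariant harmonic map into hyperbolic $3$-space. It also determines a real holomorphic section of the Deligne--Hitchin moduli space, its twistor line. Simpson \cite{Sim97} asked whether all real holomorphic sections arise in this way, and counterexamples were found in \cite{BHR,HH,Hgraft}. Those of \cite{HH,Hgraft} come from solutions that are singular along closed curves, where the harmonic map crosses the sphere at infinity and enters a second copy of hyperbolic space.

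Heller, Schiemanowski and Weiss \cite{HSW} call such maps \emph{transgressive}. They construct singular solutions by gluing, study their regularity, and deduce what they call their main geometric existence theorem: there are such real sections of arbitrarily large energy. In this paper we approach these results through the maximum principle.

The gluing has three ingredients: a limiting configuration, the fiducial solution near the zeros of $q=-\det\varphi$, and a model solution that blows up along a closed vertical trajectory of $q$. Section \ref{sec:approx} recalls how they are combined into an approximate solution $h_t^\app$. Below, $\rho$ is comparable to the distance from the singular curves.

\begin{thm}\label{thm:A}
Let $(E,\varphi)$ be an $\SL(2,\C)$-Higgs bundle on a compact Riemann surface $M$ of genus at least $2$, such that $q$ has simple zeros. Let $\Gamma\neq\emptyset$ be a union of core loops of distinct Strebel cylinders of $q$, and put $M^\vee=M\setminus\Gamma$. Framed limiting configurations for these data exist. Fix one, and fix $1<\delta<2$.

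For all large $t$, Hitchin's equation for $(E,t\varphi)$ has a unique solution $h_t=h_t^\app e^{\gamma_t}$ on $M^\vee$ with $\gamma_t\to0$ at $\Gamma$. There are constants $c,C_j>0$, independent of $t$, with
\[
|\nabla^j\gamma_t|\le C_j\,e^{-ct}\rho^{\delta-j}\qquad(j\ge0).
\]
In particular, the corresponding pair $(A_t,\Phi_t)$ is exponentially close
\begin{enumerate}[(i)]
\item to the model solution near $\Gamma$,
\item to the fiducial solution near the zeros of $q$,
\item to the limiting configuration on compact subsets of $M^\vee\setminus\{q=0\}$.
\end{enumerate}
The equivariant harmonic map $f_t$ and its harmonic oblique Gau\ss{} map $N_t$ extend to $\Gamma$ from each side, as H\"older maps of exponent $\delta-1$ into $\Sph^3$ and $\dS_3$ respectively.
\end{thm}

This contains \cite[Theorem 1.1]{HSW} and the decay rate of $\gamma_t$ found there, with one exception. That theorem also asserts that, when $M^\vee$ has two components, the extensions from the two sides combine to continuous maps on the universal cover of $M$. We do not prove this clause, because for these solutions it is false in general. Proposition \ref{prop:counter} gives an example in which the two boundary curves have different Schwarzian derivatives for every large $t$.

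The two sides do fit together in the following symmetric situation. Call an antiholomorphic involution $\sigma$ of $M$ \emph{dividing} if its fixed set $\Gamma$ separates $M$ into two halves $M_\pm$. Call a holomorphic quadratic differential \emph{real} if $\sigma^*q=\bar q$.

\begin{thm}\label{thm:B}
Let $\sigma$ be dividing, let $q$ be real, and let $(E,\varphi)$ be the point of the Hitchin section with differential $q$. For every $t>0$ there is a solution for $(E,t\varphi)$ on $M\setminus\Gamma$ whose harmonic map extends to a smooth equivariant transgressive map $\widetilde M\to\Sph^3$. Its oblique Gau\ss{} map is smooth across $\Gamma$. If $q$ has simple zeros and $\Gamma$ consists of core loops, this is the solution of Theorem \ref{thm:A} for the canonical framing.
\end{thm}

This covers the symmetric examples exhibited in \cite{HSW}. Theorem 1.2 of that paper is stated for all symmetric Higgs bundles, and we do not obtain it outside the Hitchin section. The proof given there deduces smoothness of $N_t$ from its evenness and derivative bounds. A geodesic evaluated at $|x|$ shows that more is needed.

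The main existence theorem \cite[Theorem 1.3]{HSW} is recovered in full. We need neither Strebel cylinders nor simple zeros, and we also show that the sections are stable.

\begin{thm}\label{thm:C}
Let $M$ have genus $g\ge2$ and a dividing involution. Every real $q\ne0$ determines a stable, $\tau$-real, negative holomorphic section $s_q$ of the $\SL(2,\C)$ Deligne--Hitchin moduli space of $M$. It is not a twistor line, and its energy satisfies $\mathcal E(s_{tq})\to\infty$ as $t\to\infty$. Such $M$ and $q$ exist for every $g\ge 2$.
\end{thm}

The proof in \cite{HSW} rests on a uniform bound for the inverse of the linearized operator. That bound is obtained from the $0$-calculus, a blow-up analysis, a series of vanishing theorems and estimates for Bessel-type equations. We use instead that every component of $M^\vee$ has boundary. The distance between a solution and an approximate solution is subharmonic up to the error term, and the only contribution involving $t^2$ has a favourable sign. One barrier function, independent of $t$, therefore gives existence and exponential closeness together. Comparing the solution with its translates along $\Gamma$ then reduces the decay rate to an ordinary differential inequality.

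The proof of Theorem \ref{thm:C} involves no gluing and is independent of Sections \ref{sec:analytic} and \ref{sec:construction}. On the Hitchin section there is a single scalar unknown. Near $\Gamma$ its equation becomes a nonsingular equation in $\R^6$, which shows that the unknown reflects analytically across $\Gamma$. A triangular gauge transformation then makes the whole associated family smooth on $M$, and reality, sign and energy can be read off.

Several of these ideas have a history. Lemma \ref{lem:compare} is a variant of Simpson's inequality \cite[Lemma 3.1]{Sim88} and of the subharmonicity of the distance between harmonic maps \cite{SY}. Exhaustion by Donaldson's Dirichlet solutions is a standard method, used for example by Li and Mochizuki \cite{LM2}. For exponential estimates on closed surfaces see \cite{MSWW,DN,MS}. On $M_+$, the solution in Proposition \ref{prop:scalar} is Wan's complete solution \cite{Wan}, and the inequalities we use for it are known \cite{LM1}. The renormalized unknown in that proof follows Kichenassamy's treatment of Liouville's equation \cite{Kic}, and the passage to higher dimension is Weinstein's device \cite{Wei}.

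The closest predecessor of Theorem \ref{thm:C} besides \cite{HSW} is Heller's construction from real projective structures \cite{Hgraft}. For $q=0$ our formulas reduce to one of his sections. Our stability argument adapts the classical irreducibility of the holonomy of a projective structure \cite{Gun}. For projective structures attached to twistor lines see also \cite{ES}.

\section{Preliminaries}

\subsection{Gauge-theoretic background}
All frames and Hermitian metrics on $E$ have determinant one. In a holomorphic frame and a coordinate $z=x+iy$ we write $\varphi=P\,dz$, $|\xi|_h^2=\xi^*h\xi$ and $P^{*_h}=h^{-1}P^*h$. The letter $q$ also denotes the coefficient of $dz^2$. Put
\[
\F_t(h)=(h^{-1}h_z)_{\bar z}-t^2[P,P^{*_h}].
\]
We call $h$ a \emph{solution} if $\F_t(h)=0$. Equivalently, the connections
\[
\nabla^\lambda=d+h^{-1}\partial h+\lambda^{-1}t\varphi+\lambda t\varphi^{*_h},\qquad\lambda\in\C^*,
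\]
are flat. In an $h$-unitary frame, the Chern connection and $t\varphi$ then form a solution $(A_t,t\Phi_t)$ of the $\SU(2)$ self-duality equations in the complex gauge orbit of $(E,t\varphi)$. For
\begin{equation}\label{eq:normal}
P=\begin{pmatrix}0&1\\q&0\end{pmatrix},\qquad h=\begin{pmatrix}v^{-1}&0\\0&v\end{pmatrix},
\end{equation}
the equation reads
\begin{equation}\label{eq:diag}
-(\log |v|)_{z\bar z}=t^2\big(v^{-2}-|q|^2v^2\big).
\end{equation}

We use the solvability of the Dirichlet problem \cite{Don}; see \cite{LM2} for the formulation with a Higgs field.

\begin{thm}[Donaldson]\label{thm:don}
Let $\Omega$ be a relatively compact domain with smooth nonempty boundary in a Riemann surface carrying a Higgs bundle. For every smooth metric $h^0$ on $\overline\Omega$ there is a solution on $\overline\Omega$ that equals $h^0$ on $\partial\Omega$.
\end{thm}

The determinant of this solution is one, because its logarithm is harmonic.

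\subsection{Harmonic maps into $\Sph^3$ and $\dS_3$}
We view $\Sph^3$ as the projectivization of the cone of pairs $(Y,r)$, where $Y$ is a Hermitian $2\times2$ matrix, $r\in\R$ and $\det Y=r^2$. The equator is $\{r=0\}$. Its complement consists of the two hyperbolic spaces $\Hyp^3_\pm$ of positive and negative definite matrices of determinant one. De Sitter space $\dS_3$ consists of the Hermitian matrices of determinant $-1$.

If $h$ is a solution and $F$ is a parallel frame of $\nabla^1$, then $f=F^*hF$ is the associated equivariant harmonic map. Replacing $h$ by $-h$ leaves $\nabla^\lambda$ unchanged and exchanges $\Hyp^3_\pm$. Following \cite{HSW}, a smooth map into $\Sph^3$ is \emph{transgressive} if it meets the equator orthogonally and the Hopf differential of a local lift to the cone vanishes there.

Let $L$ be the eigenline bundle of $\varphi$, defined on the spectral cover, and put $\hat h=h|_L\oplus(-h|_{L^\perp})$. The \emph{oblique Gau\ss{} map} is $N=F^*\hat hF$, with values in $\dS_3$; it is always understood on the spectral cover. To see that it is harmonic, gauge $\nabla^\lambda$ by $\diag(1,\lambda)$ on $L\oplus L^\perp$. Since $L$ is holomorphic and $\varphi$-invariant, the result has the form $\hat\nabla+\lambda^{-1}\hat\Phi+\lambda\hat\Phi^{*_{\hat h}}$, with $\hat\nabla$ unitary for $\hat h$ and $\hat\Phi$ of type $(1,0)$. Flatness of this family is the harmonic map equation for $N$.

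We will remove singularities by triangular gauge transformations.

\begin{lemma}\label{lem:frame}
Let $k=\begin{psmallmatrix}1&0\\\mu&1\end{psmallmatrix}$.
\begin{enumerate}[(a)]
\item Gauging by $k$ changes the connection form $\begin{psmallmatrix}\alpha&\beta\\\varepsilon&-\alpha\end{psmallmatrix}$ to
\[
\begin{pmatrix}\alpha+\beta\mu&\beta\\ \varepsilon-2\alpha\mu-\beta\mu^2+d\mu&-\alpha-\beta\mu\end{pmatrix}.
\]
\item If $h=\diag(v^{-1},v)$ and $L$ is spanned by $(1,\omega)$, then
\[
Y:=v\,k^*hk=\begin{pmatrix}1+|v\mu|^2&v^2\bar\mu\\ v^2\mu&v^2\end{pmatrix}.
\]
Moreover, $k^*\hat hk$ is a smooth function of $v$, $v\mu$, $\omega$ and $(1-|v\mu|^2)/v$, also at $v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the last claim is not a matrix multiplication. With $\xi=(1,\omega)$ we have $\hat h(\eta,\eta)=|\eta|_h^2-2|\eta\wedge\xi|^2/|\xi|_h^2$, that is,
\[
\hat h(\eta,\eta)=\frac{(1-v^2|\omega|^2)(v^{-1}|\eta_1|^2-v|\eta_2|^2)+4v\Re(\overline{\omega\eta_1}\,\eta_2)}{1+v^2|\omega|^2}.
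\]
Now replace $\eta_2$ by $\mu\eta_1+\eta_2$.
\end{proof}

\subsection{Sections of the Deligne--Hitchin moduli space}\label{sec:DH}
We recall what is needed from \cite{Sim97,BHR,BeHR}, in the normalization of \cite{HSW}. Let
\[
D^\lambda=\lambda^{-1}\varphi+D+\lambda\Psi+\cdots
\]
be a holomorphic family of irreducible flat $\SL(2,\C)$-connections on $M$, such that $(\bar\partial^D,\varphi)$ is a stable Higgs pair. It defines a stable holomorphic section $s$ of the Deligne--Hitchin moduli space over $\C$.

Put $\lambda'=-1/\bar\lambda$. Suppose that $H(\lambda)$, $\lambda\in\C^*$, is a holomorphic family of sesquilinear pairings of determinant one with
\begin{equation}\label{eq:real}
d\big(\xi^*H(\lambda)\eta\big)=(D^{\lambda'}\xi)^*H(\lambda)\eta+\xi^*H(\lambda)D^\lambda\eta .
\end{equation}
Then $s(\lambda')=\tau(s(\lambda))$ for the real structure $\tau$, and this identity extends $s$ to a $\tau$-real holomorphic section over $\C P^1$. By irreducibility $H(\lambda')^*=\pm H(\lambda)$. The section is called \emph{negative} if the sign is $+$, as it is for twistor lines, where $H=h$. (In a unitary trivialization, $H^{-1}$ is the gauge transformation in the reality condition of \cite{HSW}.)

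The \emph{energy}
\[
\mathcal E(s)=2i\int_M\tr(\varphi\wedge\Psi)
\]
depends only on $s$ \cite[Proposition 2.1]{BeHR}. A twistor line is determined by its value at $\lambda=0$.

\section{Analytic preliminaries}\label{sec:analytic}

\subsection{Approximate solutions}\label{sec:approx}
Assume the hypotheses of Theorem \ref{thm:A}. Let $Z$ be the zero set of $q$, and let $\Sigma$ be the compact bordered surface obtained by cutting $M$ along $\Gamma$. For small $a>0$ there are disjoint \emph{discs} $\{|z|\le3a\}$ around the zeros, with $q=z\,dz^2$, and \emph{collars} $\{0\le x\le3a\}/i\ell\Z$ of the boundary circles, with $q=dz^2$. Our collar coordinate is half that of \cite{HSW}.

Fix a smooth conformal metric on $\Sigma$. Let $\rho$ solve $\Delta\rho=-1$ with $\rho=0$ on $\partial\Sigma$. By the Hopf lemma, $\rho$ is comparable to $x$ on the collars.

\begin{defn}
A \emph{framed limiting configuration} is a flat metric $h_\infty$ on $E$ over $M^\vee\setminus Z$ for which $\varphi$ is normal, together with holomorphic frames on the discs and collars in which \eqref{eq:normal} holds with $v=|q|^{-1/2}$. The collar frames need only be defined up to sign.
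\end{defn}

Every framed limiting configuration in the sense of \cite{HSW} restricts to one of these.

\begin{lemma}\label{lem:flc}
Framed limiting configurations exist.
\end{lemma}

\begin{proof}
Frames with $P$ as in \eqref{eq:normal} are given by a cyclic vector near a zero and by an eigenframe on a collar. Let $\hat\Sigma$ be the spectral cover $\omega^2=q$, with involution $\iota$. Every component of $\Sigma$ contains a zero, so its preimage is connected. It also has boundary, so $L$ has a holomorphic section $\xi$ without zeros.

Given an $\iota$-odd harmonic function $\psi$ on $\hat\Sigma$, declare $\xi\perp\iota^*\xi$ and $|\xi|^2=e^\psi|\xi\wedge\iota^*\xi|$. This is a flat metric for which $\varphi$ is normal. In the frames above $\xi=u\cdot(1,\omega)$, and
\[
|(1,\omega)|^2=2|\omega|e^{\psi'},\qquad \psi'=\psi+\log|\iota^*u/u|.
\]
The required form of the metric is $\psi'=0$.

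Choose $\psi$ by solving the Neumann problem $\partial_x\psi'=0$ on $\partial\hat\Sigma$. The data are odd, so an odd solution exists. Over each disc and collar we then have $\psi'=\Re\vartheta$ with $\vartheta$ odd and holomorphic. Changing the frame by $\exp(-\vartheta P/2\omega)$ preserves $P$ and removes $\psi'$.
\end{proof}

The model and fiducial solutions are the following solutions of \eqref{eq:diag}, for $q=1$ and $q=z$ respectively:
\[
v^\model_t=\tanh(2tx),\qquad v^\fid_t(z)=t^{1/3}v_1^\fid(t^{2/3}z).
\]
Here $v_1^\fid$ is smooth and positive on $\C$, and $\log(|z|^{1/2}v_1^\fid)$ decays with all derivatives like $\exp(-c|z|^{3/2})$; see \cite[Section 3]{MSWW}.

Define $h_t^\app$ to be the model solution for $x\le a$ and the fiducial solution for $|z|\le a$. Interpolate $\log v$ by a fixed cutoff in $x$ or $|z|$ between $a$ and $2a$, and use $h_\infty$ elsewhere. Then $\F_t(h_t^\app)$ is supported in the interpolation annuli and is $O(e^{-ct})$ in every $C^j$ norm.

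\subsection{Two estimates}
The hyperbolic distance $\dist(h,h')$ is the logarithm of the larger eigenvalue of $h^{-1}h'$. Norms of endomorphisms are operator norms, so $\dist(h,he^\gamma)=|\gamma|_h$.

\begin{lemma}\label{lem:compare}
If $\phi$ is smooth and $-\phi_{z\bar z}>|\F_t(h)|_h+|\F_t(h')|_{h'}$, then $\dist(h,h')-\phi$ has no interior local maximum.
\end{lemma}

\begin{proof}
Suppose there is one at $p$, and let $r$ be the distance at $p$. Choose an $h$-orthonormal basis $e_1,e_2$ of $E_p$ in which $h'=\diag(e^r,e^{-r})$. Extend $e_1$ to a holomorphic section $\xi$ with $\nabla^h\xi(p)=0$. The function $u=\log|\xi|_{h'}^2-\log|\xi|_h^2$ is at most $\dist(h,h')$, with equality at $p$. Hence $u_{z\bar z}\le\phi_{z\bar z}$ at $p$.

For any metric and any holomorphic section,
\[
(\log|\xi|^2)_{z\bar z}=\frac{\langle (h^{-1}h_z)_{\bar z}\,\xi,\xi\rangle}{|\xi|^2}+\frac{|\nabla_z\xi|^2|\xi|^2-|\langle\nabla_z\xi,\xi\rangle|^2}{|\xi|^4}.
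\]
The last term vanishes at $p$ for $h$, and it is nonnegative for $h'$. The upper left entry of $[P,P^{*_h}]$ is $|P_{12}|^2-|P_{21}|^2$, and that of $[P,P^{*_{h'}}]$ is $e^{2r}|P_{12}|^2-e^{-2r}|P_{21}|^2$, which is at least as large. Thus $u_{z\bar z}\ge-|\F_t(h)|_h-|\F_t(h')|_{h'}$ at $p$, a contradiction.
\end{proof}

The second estimate is standard interior regularity.

\begin{lemma}\label{lem:local}
On the closed unit disc, suppose that $h^0$, $(h^0)^{-1}$ and $P$ obey fixed bounds in every $C^j$, and that $\F_1(h)=0$. If $\eta=\sup\dist(h,h^0)+\sup|\F_1(h^0)|$ is small enough, then
\[
\|h-h^0\|_{C^j(|z|\le1/2)}\le C_j\big(\eta+\|\F_1(h^0)\|_{C^j}\big).
\]
\end{lemma}

\begin{proof}
The equation is $h_{z\bar z}=h_{\bar z}h^{-1}h_z+h[P,P^{*_h}]$. So $u=h-h^0$ satisfies $|u|\le C\eta$ and $|\Delta u|\le C(|du|^2+|du|+\eta)$.

Let $B=\max(1-|z|)|du|$ be attained at $p$. Apply the gradient estimate for Poisson's equation on the disc of radius $\theta(1-|p|)$ about $p$, where $\theta\le\frac12$. It gives
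\[
B\le C\eta/\theta+C\theta(B^2+B+\eta),
\]
with $C\ge1$. Taking $\theta=1/(2C(1+B))$ yields $B\le C'\eta(1+B)$, so $B\le2C'\eta$ for small $\eta$. Now $\Delta u=O(\eta)$ in the interior, and the $W^{2,p}$ and Schauder estimates finish the proof.
\end{proof}

We apply this to $h^0=h_t^\app$ on discs of radius a small multiple of $\rho(p)/t$ about points $p$. Rescale each disc to unit size, and normalize $h^0(p)$ to the identity by a constant change of frame. The required bounds then hold uniformly in $p$ and $t\ge1$. Indeed, on the collars $|\partial^j\log v|\le C_jx^{-j}$ and $|P|_{h^0}\le C/x$. On the discs $|\partial^j\log v|\le C_jt^{2j/3}$ and $|P|_{h^0}\le C$. Elsewhere $h^0$ does not depend on $t$.

Write $u=O_*(\rho^\nu)$ if $|\nabla^ju|\le C_je^{-ct}\rho^{\nu-j}$ for all $j$, where $\nabla$ is the Chern connection of $h_t^\app$. Powers of $t$ can be absorbed by decreasing $c$. So for large $t$, any $\nu\ge0$ and any solution $h_t^\app e^\gamma$, Lemma \ref{lem:local} gives
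\begin{equation}\label{eq:upgrade}
|\gamma|\le Ce^{-ct}\rho^\nu\quad\Longrightarrow\quad\gamma=O_*(\rho^\nu).
\end{equation}

\section{Construction of singular solutions}\label{sec:construction}

\subsection{Existence and uniqueness}

\begin{prop}\label{prop:exist}
For large $t$ there is a unique solution $h_t=h_t^\app e^\gamma$ on $M^\vee$ with $\gamma\to0$ at $\Gamma$. It satisfies $\gamma=O_*(\rho)$.
\end{prop}

\begin{proof}
Remove the strips $\{x<\epsilon\}$ from $\Sigma$. On what remains, let $h^\epsilon$ be the solution with boundary values $h_t^\app$ given by Theorem \ref{thm:don}. Lemma \ref{lem:compare} with $\phi=Ce^{-ct}\rho$ shows that
\[
\dist(h^\epsilon,h_t^\app)\le Ce^{-ct}\rho,
\]
with $C$ independent of $\epsilon$ and $t$. By Lemma \ref{lem:local}, a subsequence converges smoothly on compact sets as $\epsilon\to0$. The limit obeys the same bound, and \eqref{eq:upgrade} applies.

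If two solutions have distance tending to zero at $\Gamma$, then by Lemma \ref{lem:compare} their distance is at most $\epsilon\rho$ for every $\epsilon>0$. So they coincide.
\end{proof}

\subsection{Decay at the core loops}
On a collar, write
\[
h_t=n^*\diag(v^{-1},v)\,n,\qquad n=\begin{pmatrix}1&-\zeta\\0&1\end{pmatrix},\qquad v=v_t^\model e^{-w}.
\]
For $x\le a$, the first row of $e^\gamma$ in the unitary frame of the model is $(e^w,-e^w\zeta/v_t^\model)$. Thus estimates for $\gamma$ are equivalent to estimates for $w$ and $\zeta/x$, up to powers of $t$. After gauging by $n^{-1}$, the connection form of $\nabla^\lambda$ is
\begin{equation}\label{eq:conn}
\begin{pmatrix}-\partial\log v&\bar\partial\zeta\\-v^{-2}\partial\bar\zeta&\partial\log v\end{pmatrix}
+\frac t\lambda\begin{pmatrix}-\zeta&1-\zeta^2\\1&\zeta\end{pmatrix}dz
+t\lambda\begin{pmatrix}-\bar\zeta&v^2\\v^{-2}(1-\bar\zeta^2)&\bar\zeta\end{pmatrix}d\bar z .
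\end{equation}
The first row of its curvature gives
\begin{align}
-(\log v)_{z\bar z}&=v^{-2}|\zeta_{\bar z}|^2+t^2\big(v^{-2}|1-\zeta^2|^2-v^2\big),\label{eq:v}\\
\zeta_{z\bar z}-2(\log v)_z\,\zeta_{\bar z}&=2t^2\big(v^2\zeta-\bar\zeta(1-\zeta^2)\big).\label{eq:zeta}
\end{align}

\begin{prop}\label{prop:decay}
For $1<\delta<2$ we have $\gamma=O_*(\rho^\delta)$.
\end{prop}

\begin{proof}
The translate $h_t(z+iy_0)$ is another solution on the collar. Since $h_t^\app$ is translation invariant there, the distance between $h_t$ and its translate tends to $0$ as $x\to0$ and is at most $Ce^{-ct}|y_0|$ on $x=a$. Apply Lemma \ref{lem:compare} with $\phi=Ce^{-ct}|y_0|x/a+\epsilon\rho$, and let $\epsilon\to0$ and then $y_0\to0$. This gives $|\gamma_y|\le Ce^{-ct}x$.

The derivative $\partial_yh_t$ solves the linearized equation, whose coefficients are bounded on the rescaled discs used above. Schauder estimates give $\gamma_y=O_*(x)$ for $x\le a/2$. Hence
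\[
w,\ w_y=O_*(x),\qquad\zeta,\ \zeta_y=O_*(x^2).
\]
In particular, $w_{yy}=O_*(1)$ and $\zeta_{yy}=O_*(x)$.

Insert these bounds into \eqref{eq:zeta}, and into the difference between \eqref{eq:v} and the equation of the model. Using $4t^2(v_t^\model)^{-2}=x^{-2}+O(t^2)$ and $2(\log v)_z=x^{-1}+O(t)$, we find
\[
w_{xx}-2x^{-2}w=O(e^{-ct}),\qquad\zeta_{xx}-2x^{-1}\zeta_x=O(e^{-ct}x).
\]
So each of $u=w,\ \Re\zeta/x,\ \Im\zeta/x$ satisfies $|u_{xx}-2x^{-2}u|\le Ce^{-ct}$ and tends to zero as $x\to0$. On the other hand,
\[
(x^\delta)_{xx}-2x^{-2}x^\delta=-(2-\delta)(1+\delta)x^{\delta-2}.
\]
The maximum principle on each horizontal segment $0<x\le a/2$ gives $|u|\le Ce^{-ct}x^\delta$. Now apply \eqref{eq:upgrade}.
\end{proof}

\subsection{Extension of the maps to the core loops}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Lemma \ref{lem:flc} and Propositions \ref{prop:exist} and \ref{prop:decay} give existence, uniqueness and the estimate. In unitary gauge, the solution differs from the approximate pair by the complex gauge transformation $e^{-\gamma/2}$, hence by $O_*(\rho^{\delta-1})$. This proves (i)--(iii).

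Now fix $t$ and work on a collar. We have
\[
v=2tx+O(x^{1+\delta}),\quad v_z=t+O(x^\delta),\quad \zeta=O(x^{1+\delta}),\quad d\zeta=O(x^\delta).
\]
Apply Lemma \ref{lem:frame}(a) to \eqref{eq:conn}, with $\lambda=1$ and $\mu=1/v$. The first row of the new connection form is bounded. Its lower left entry is
\[
v^{-2}\big((v_z-t)\,dz+(t-v_{\bar z})\,d\bar z\big)+O(x^{\delta-2})=O(x^{\delta-2}).
\]
Since $x^{\delta-2}$ is integrable, a parallel frame $G$ in this gauge is locally bounded up to $x=0$, and so $|dG|\le Cx^{\delta-2}$. Join two points at distance $r$ by a path that first moves by $r$ in the $x$-direction. Integrating along it shows that $G$ is H\"older of exponent $\delta-1$ up to $x=0$.

Lemma \ref{lem:frame}(b) applies with $v\mu=1$ and $\omega=1/(\pm1-\zeta)$. It shows that the lift $(vf_t,v)=(G^*YG,v)$ of $f_t$ and the map $N_t=G^*k^*\hat hkG$ are H\"older up to $x=0$. The lift does not vanish, because $Y=\diag(2,0)$ at $x=0$ and $\det G=1$. The extensions are equivariant by continuity.
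\end{proof}

\section{Regularity under symmetry}\label{sec:symmetry}

Let $\sigma$ be a dividing involution with fixed set $\Gamma$, and let $q$ be real. On $E=K^{-1/2}\oplus K^{1/2}$, use the frames $(dz^{-1/2},dz^{1/2})$ and define $\varphi$ by \eqref{eq:normal}. This Higgs bundle is stable, since an invariant line subbundle maps nontrivially to $K^{-1/2}$. The metric in \eqref{eq:normal} is globally defined when $v$ is a \emph{density}, meaning that $|dz|/v$ does not depend on the coordinate. For $t=1$, equation \eqref{eq:diag} can be written
\begin{equation}\label{eq:scalar}
v_zv_{\bar z}-v\,v_{z\bar z}=1-|q|^2v^4 .
\end{equation}
In this form it makes sense where $v$ changes sign.

\subsection{The scalar equation}
Let $4|dz|^2/v_0^2$, with $v_0>0$, be the complete hyperbolic metric of $M_+$. Each end is a funnel, with a coordinate $z$ modulo $i\ell\Z$ in which $0<x\le\pi/2$ and $v_0=2\sin x$. By Schwarz reflection, $z$ extends across $\Gamma$, with $\sigma(z)=-\bar z$. So $v_0$ extends to an odd analytic density on $M$, and the function $Q=|q|v_0^2$ is bounded.

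\begin{prop}\label{prop:scalar}
Equation \eqref{eq:scalar} has a real-analytic solution $v$ on $M$ which is odd under $\sigma$ and positive on $M_+$. It satisfies
\begin{equation}\label{eq:bounds}
v^2\ge\frac{v_0^2}{1+\sup Q}\qquad\text{and}\qquad|q|v^2<1 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Existence on $M_+$.} Put $v=v_0e^{-w}$, and let $\Delta_0=v_0^2\partial_z\partial_{\bar z}$ be the hyperbolic Laplacian. The equation becomes
\[
\Delta_0w=e^{2w}-1-Q^2e^{-2w}.
\]
The constants $0$ and $w_1=\frac12\log(1+\sup Q)$ are a subsolution and a supersolution. So on $M_+\setminus\{x<\epsilon\}$ there is a solution with zero boundary values and $0\le w\le w_1$.

On a funnel,
\[
(\Delta_0-2)w\ge-Q^2\ge-C\sin^4x,\qquad(\Delta_0-2)\sin^2x=-4\sin^4x .
\]
The maximum principle gives $w\le C'\sin^2x$, uniformly in $\epsilon$. By interior estimates, a subsequence converges as $\epsilon\to0$ to a solution on $M_+$ with the same bounds. This proves the first inequality in \eqref{eq:bounds}.

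\emph{Reflection.} On a funnel, the bounded function $W=w/x^2$ satisfies
\[
W_{xx}+\frac4xW_x+W_{yy}=\frac1{x^2}\Big(\frac{e^{2x^2W}-1}{\sin^2x}-2W\Big)-16|q|^2\,\frac{\sin^2x}{x^2}\,e^{-2x^2W}.
\]
Since $|q|^2$ is even in $x$, the right side is an analytic function $R(x^2,y,W)$, also at $x=0$. The left side is the Laplacian of $\R^5\times\R$ on functions of $(|X|,y)$. Thus $W(|X|,y)$ is a bounded solution of
\[
\Delta W=R(|X|^2,y,W)
\]
away from the line $X=0$.

The equation holds across this line in the sense of distributions. Indeed, a cutoff at distance $\epsilon$ has second derivatives $O(\epsilon^{-2})$ on a set of volume $O(\epsilon^5)$. By elliptic regularity $W$ is smooth, and hence analytic \cite{Mor}. Restricting to $X=(x,0,0,0,0)$ extends $W$ to an even analytic function of $x$. So $v=v_0e^{-x^2W}$ extends to an odd analytic solution on $M$.

\emph{The second inequality.} Assume $q\ne0$. The function $\psi=\log(|q|v^2)$ tends to $-\infty$ at $\Gamma$ and at the zeros of $q$. Elsewhere it satisfies $\psi_{z\bar z}=2v^{-2}(e^{2\psi}-1)$. The strong maximum principle gives $\psi<0$.
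\end{proof}

By \eqref{eq:scalar}, $|v_z|=1$ on $\Gamma$. So any smooth function vanishing on $\Gamma$ is divisible by $v$. Differentiating \eqref{eq:scalar} gives $v_{zz}v_{\bar z}=v\,v_{zz\bar z}-(|q|^2v^4)_z$, so $v_{zz}$ vanishes on $\Gamma$.

\subsection{The associated family}\label{sec:family}
Off $\Gamma$, the metric $h=\diag(v^{-1},v)$ is a solution for $t=1$, negative definite on $M_-$. Its flat connections are
\[
\nabla^\lambda=d+\begin{pmatrix}-v^{-1}v_z\,dz&\lambda^{-1}dz+\lambda\bar qv^2d\bar z\\\lambda^{-1}q\,dz+\lambda v^{-2}d\bar z&v^{-1}v_z\,dz\end{pmatrix}.
\]
Fix a smooth positive density $b$ on $M$ and put
\[
m=\frac{v_z}v-\frac{b_z}b,\qquad k_\lambda=\begin{pmatrix}1&0\\\lambda m&1\end{pmatrix}.
\]
Since $m\,dz$ is a $(1,0)$-form, $k_\lambda$ is a gauge transformation of $E$ over $M\setminus\Gamma$.

\begin{lemma}\label{lem:smooth}
The functions $vm$ and $(1-|vm|^2)/v$ are smooth across $\Gamma$. The connections $D^\lambda=\nabla^\lambda\cdot k_\lambda$ extend to smooth flat connections on $M$.
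\end{lemma}

\begin{proof}
The function $vm=v_z-vb_z/b$ is smooth and has modulus one on $\Gamma$, which proves the first claim. By Lemma \ref{lem:frame}(a) and \eqref{eq:diag}, the connection form of $D^\lambda$ is $\begin{psmallmatrix}\alpha&\beta\\\varepsilon&-\alpha\end{psmallmatrix}$ with
\begin{equation}\label{eq:D}
\begin{aligned}
\alpha&=-(\log b)_z\,dz+\lambda^2\bar q\,v\,(vm)\,d\bar z,\\
\beta&=\lambda^{-1}dz+\lambda\bar qv^2\,d\bar z,\\
\varepsilon&=\Big(\lambda^{-1}q+\lambda\frac{v_{zz}}v-\lambda\frac{b_{zz}}b\Big)dz+\Big(\lambda|q|^2v^2-\lambda(\log b)_{z\bar z}-\lambda^3\bar q\,(vm)^2\Big)d\bar z .
\end{aligned}
\end{equation}
Every term is smooth, and flatness extends by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The constant gauge transformation $\diag(t^{1/2},t^{-1/2})$ turns $t\varphi$ into the Higgs field with differential $t^2q$. So it suffices to prove the regularity for $t=1$.

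Let $G$ be a parallel frame of $D^1$ on $\widetilde M$. By Lemmas \ref{lem:smooth} and \ref{lem:frame}(b), with $\omega^2=q$, the lift $(vf,v)=(G^*YG,v)$ and the map $N$ are smooth. The Hopf differential of the lift is a constant multiple of $v^2q$, so it vanishes on $\Gamma$.

To check orthogonality, take a coordinate with $\sigma(z)=-\bar z$, and take $b=1$ locally. Then $v=2x+O(x^3)$. Let $A$ be the connection form of $D^1$ evaluated on $\partial_x$. At $x=0$, the first row of $A$ is $(0,1)$ and $Y=\diag(2,0)$. Therefore
\[
Y_x=\begin{pmatrix}0&2\\2&0\end{pmatrix}=A^*Y+YA .
\]
Hence $\partial_x(G^*YG,v)=(0,2)$ on $\Gamma$, which is normal to the equator.

Finally, suppose that the zeros of $q$ are simple and $\Gamma$ consists of core loops. The \emph{canonical framing} is $h_\infty=\diag(|q|^{1/2},|q|^{-1/2})$ with the frames $(dz^{-1/2},dz^{1/2})$. If $v$ solves \eqref{eq:scalar} for $t^2q$, then $t|v|$ solves \eqref{eq:diag} and equals $2tx+O(x^3)$ on the collars. By uniqueness in Proposition \ref{prop:exist}, it gives $h_t$.
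\end{proof}

\subsection{Failure of matching without symmetry}

\begin{prop}\label{prop:counter}
There are data as in Theorem \ref{thm:A}, with $M$ of genus $3$ and $M^\vee$ having two components, with the following property. For every large $t$, the boundary values of $f_t$ from the two sides of a core loop are not related by any conformal transformation of the equator. Thus $f_t$ has no continuous extension to $\widetilde M$, whichever parallel frames are used on the two sides.
\end{prop}

\begin{proof}
Take a trivalent metric ribbon graph with two boundary cycles, such as the edges of a decomposition of the torus into two hexagons. Attach a flat cylinder of width $a_0$ to each cycle and double the resulting surface. Then reglue one of the two fixed circles with a small nonzero twist.

This gives a surface of genus $3$ and a differential $q$ with simple zeros at the vertices. The two circles are core loops, and they bound two halves $M_\pm$. In the cylinder $\{|x|<a_0\}$ around the twisted loop, the zeros on $x=a_0$ and on $x=-a_0$ have different sets of $y$-coordinates. Use the Hitchin section with its canonical framing. The two loops are homologous and each is nonseparating, so $K^{1/2}$ can be chosen to make the collar frames single valued, as required in \cite{HSW}.

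Apply Theorem \ref{thm:B} to the double of each half. It shows that $h_t$ is given on $M_\pm$ by a solution $v_\pm$ of \eqref{eq:scalar} for $t^2q$. Near $x=0$, both extend to odd analytic solutions
\[
v_\pm=2x+c_3^\pm(y)x^3+c_5^\pm(y)x^5+\cdots .
\]
By \eqref{eq:D} with $b=1$, the restriction of $D^1$ to $x=0$ is
\[
d+i\begin{pmatrix}0&1\\U_\pm&0\end{pmatrix}dy,\qquad U_\pm=2t^2+\tfrac34c_3^\pm .
\]
Since $Y=\diag(2,0)$ there, the boundary curve of $f_t$ is $G_{11}/G_{12}$ up to a M\"obius transformation. This is a quotient of independent solutions of $\xi''+U_\pm\xi=0$, so its Schwarzian derivative is the real function $2U_\pm$.

Suppose that the two curves are conformally related. Then $c_3^+=c_3^-$. The coefficient of $x^{j-1}$ in \eqref{eq:scalar} expresses $j(j-3)c_j$ through lower coefficients and their derivatives. So all Taylor coefficients of $v_+$ and $v_-$ agree. By analyticity, $v_+(x,y)=-v_-(-x,y)$ for $0<x<a_0$.

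In this coordinate, $v_\pm^2$ is the invariantly defined function $|q|v_\pm^2$. That function is continuous on $M_\pm$ and vanishes exactly at the zeros of $q$. Hence the zeros on $x=a_0$ and on $x=-a_0$ have the same $y$-coordinates, a contradiction.
\end{proof}

The solutions constructed in \cite{HSW} satisfy $\gamma_t\to0$ at $\Gamma$, so by uniqueness the proposition applies to them. The argument in \cite[Section 5.3]{HSW} treats the flat connection of the exact solution as the gauge transform by $e^{\gamma_t}$ of the connection of the approximate solution. However, the complex gauge action on Higgs pairs does not induce a gauge transformation of $d_A+\Phi+\Phi^*$.

\section{Construction of $\tau$-real sections}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The double of a disc with $g$ holes has genus $g$ and a dividing involution. Its real quadratic differentials form a real vector space of dimension $3g-3>0$.

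Given a real $q\ne0$, let $D^\lambda$ be the family of Lemma \ref{lem:smooth}. By \eqref{eq:D} it has the form required in Section \ref{sec:DH}, with the stable Higgs pair $(E,\varphi)$ at $\lambda=0$.

\emph{Reality and sign.} Off $\Gamma$, the metric $h$ satisfies \eqref{eq:real} for the family $\nabla^\lambda$. Hence
\[
H(\lambda)=k_{\lambda'}^*\,h\,k_\lambda=\begin{pmatrix}(1-|vm|^2)/v&-\lambda^{-1}\,\overline{vm}\\\lambda\,vm&v\end{pmatrix}
\]
satisfies \eqref{eq:real} for $D^\lambda$. It is smooth on $M$ by Lemma \ref{lem:smooth}, and holomorphic in $\lambda$. Moreover $\det H=1$ and $H(\lambda')^*=H(\lambda)$.

\emph{Irreducibility.} By reality we may assume $0<|\lambda|\le1$. Since $|q|v^2<1$, the form $\beta=\lambda^{-1}(dz+\lambda^2\bar qv^2d\bar z)$ is an orientation-preserving real isomorphism at every point.

Suppose that $L'\subset E$ is a parallel line subbundle. It has degree zero, so its projection to $K^{-1/2}$ is a section of a line bundle of degree $1-g<0$. Let $(\xi_1,\xi_2)$ be a local parallel section spanning $L'$. At a zero of $\xi_1$ we have $d\xi_1=-\xi_2\beta$ with $\xi_2\ne0$. So every zero of the projection is nondegenerate of index $+1$, a contradiction.

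Therefore $D^\lambda$ defines a stable, $\tau$-real, negative section $s_q$.

\emph{Energy.} By \eqref{eq:D},
\[
\tr(\varphi\wedge\Psi)=\big(2|q|^2v^2-(\log b)_{z\bar z}\big)\,dz\wedge d\bar z .
\]
The Gau\ss{}--Bonnet theorem gives
\begin{equation}\label{eq:energy}
\mathcal E(s_q)=4\pi(g-1)+8\int_M|q|^2v^2\,dx\,dy .
\end{equation}
Applying the first inequality of \eqref{eq:bounds} to $tq$, we obtain
\[
\mathcal E(s_{tq})\ge\frac{8t^2}{1+t\sup Q}\int_M|q|^2v_0^2\,dx\,dy\longrightarrow\infty\qquad(t\to\infty).
\]

\emph{Comparison with the twistor line.} The twistor line through $s_q(0)=(E,\varphi)$ comes from a smooth positive solution $\tilde v$ of \eqref{eq:scalar} on $M$; see \cite[Section 11]{Hit}. The computation above applies to it, so its energy is \eqref{eq:energy} with $\tilde v$ in place of $v$.

The function $u=\log(|v|/\tilde v)$ tends to $-\infty$ at $\Gamma$, and
\[
u_{z\bar z}=|q|^2(v^2-\tilde v^2)+\tilde v^{-2}-v^{-2}
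\]
is positive wherever $u>0$. Hence $|v|\le\tilde v$ on $M$, with strict inequality near $\Gamma$. So $s_q$ has strictly smaller energy than the only twistor line through $s_q(0)$, and it is not a twistor line.
\end{proof}

\end{document}
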